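\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\et}{\eta_{\rm tot}}

\begin{document}
\title{The limit of parametric feedback cooling in levitated optomechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a continuously monitored particle that is cooled by modulating the stiffness of its trap, and we optimize over all causal feedback signals. For weak measurement and shallow modulation we prove that the lowest mean phonon number is $\bar n=(c_*/\sqrt{\et}-1)/2$. Here $\et$ is the total measurement efficiency and $c_*$ is a universal constant, with $1.581<c_*<1.598$. We give a feedback law that attains this limit asymptotically. It reaches $\bar n<0.30$ at unit efficiency, and $\bar n<1$ above an efficiency of about $28\%$. At any constant measurement strength, no feedback through a purely quadratic Hamiltonian can go below $(\sqrt{2/\et}-1)/2$, and this bound is sharp. We also prove that the usual double phase feedback, at fixed modulation depth, is worse than the optimum by a factor that diverges as the measurement becomes weak.
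\end{abstract}

\section{Introduction}

Quantum experiments with levitated particles start by cooling their motion, and measurement-based feedback is one of the main ways to do so. For linear feedback, which applies a force, the optimal controller is known from linear-quadratic-Gaussian theory~\cite{DJ}. At weak measurement the phonon number is limited to $(1/\sqrt{\et}-1)/2$, with $\et$ the total measurement efficiency~\cite{DJ,Magrini,Kumasaki}, and occupations below one have been observed~\cite{Magrini,Teb}. Parametric (quadratic) feedback instead modulates the trap stiffness~\cite{Gieseler,Jain}. It needs neither charges nor electrodes, and it also acts on librations~\cite{Gao}. Its optimization is harder, because the control multiplies the state and changes the uncertainty of the estimate as well as the estimate itself.

Ferialdi, Setter, Toro\v{s}, Timberlake and Ulbricht~\cite{F} addressed this problem with Pontryagin's principle and a tracking model that includes the modulation. They simulated a controller that minimizes the energy over one sampling interval. It performed like the standard double phase signal, both improved with the modulation depth, and the authors concluded that the tracked mean values suffice in practice.

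Other work has also concentrated on particular protocols. Zhong, Li and Robicheaux~\cite{Zhong} found numerically that a signal proportional to position times velocity needs an efficiency above $40\%$ to give $\bar n<1$. Phase-locked and phase-adaptive schemes are analysed in~\cite{Penny,Ghosh}. Manikandan and Qvarfort~\cite{MQ} asked for the quantum limit of parametric feedback, and obtained $\bar n\approx0.83$ by alternating ideal heterodyne measurements of the oscillator with optimized squeezing. Gao et al.~\cite{Gao} noted the lack of a theory that links the temperature under phase-locked parametric feedback to the efficiency. A recent no-go theorem~\cite{Odajima} covers all bounded stiffness protocols for a classical Brownian particle, but these protocols are not conditioned on a measurement record.

In this article we determine the cooling limit over all causal signals, which to our knowledge has not been done before. We use the tracking model of~\cite{F} in high vacuum, and we single out a combination of means and variances that no quadratic Hamiltonian can change (section~\ref{sec:model}). It leads to the optimal signal, to the limit, and to a proof that double phase feedback can be far from optimal. These results are stated in section~\ref{sec:opt} and proved in section~\ref{sec:analysis}. All of them are analytical.

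\section{Dynamical model}\label{sec:model}

We consider one motional mode and use units with $\hbar=m=\omega=1$. Section~\ref{sec:track} recalls the filter, and section~\ref{sec:norm} rewrites it in variables suited to quadratic control.

\subsection{System tracking}\label{sec:track}

Given the homodyne current $J\,dt=\langle\hat z\rangle dt+dW/\sqrt{8\eta k}$, the state obeys
\begin{equation}\label{sme}
d\hat\rho=-i[\hat H,\hat\rho]\,dt-\frac{2k+\Gamma}{2}[\hat z,[\hat z,\hat\rho]]\,dt+\sqrt{2\eta k}\,\{\hat z-\langle\hat z\rangle,\hat\rho\}\,dW ,
\end{equation}
with $\hat H=\frac12\hat p^2+\frac12(1+\beta u)\hat z^2$. Here $\beta<1$ is the modulation depth, $u(t)$ the feedback signal, $\eta$ the detection efficiency and $\Gamma$ the momentum diffusion due to the gas. The monitoring strength is $k=\alpha(1+\beta u)$ if the trapping laser is also the probe, and $k=\alpha$ for an unmodulated probe. We allow both cases. The first is the tracking model of~\cite{F} with gas friction neglected and gas heating retained. We make no rotating-wave approximation.

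A signal is \emph{admissible} if $|u|\le1$ and $u$ is progressively measurable in a filtration for which $W$ is a Wiener process. This includes every causal function of the record, randomized or not.

The initial state is Gaussian, so the state is described by its mean $x=(\langle\hat z\rangle,\langle\hat p\rangle)^\top$ and its covariance matrix $V$. With $e=(1,0)^\top$, $f=(0,1)^\top$, $\lambda=8\eta k$ and $D=2k+\Gamma$, they satisfy~\cite{DJ,F}
\begin{align}
dx&=Ax\,dt+\sqrt\lambda\,Ve\,dW,\qquad A=\begin{pmatrix}0&1\\-1-\beta u&0\end{pmatrix},\label{mean}\\
\dot V&=AV+VA^\top+Dff^\top-\lambda Vee^\top V .\label{cov}
\end{align}
Let $\lambda_0$ and $D_0$ be the values of $\lambda$ and $D$ at $u=0$, and define
\begin{equation}
\et=\frac{2\alpha\eta}{2\alpha+\Gamma},\qquad
\nu=\sqrt{\frac{D_0}{\lambda_0}}=\frac1{2\sqrt{\et}},\qquad
\kappa=\sqrt{\lambda_0D_0}.
\end{equation}
Thus $\nu$ is the limiting energy of linear feedback, and $\kappa$ is the filter bandwidth in units of the trap frequency.

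\subsection{Normalized variables}\label{sec:norm}

Since $\tr A=0$, equation~\eqref{cov} gives
\begin{equation}\label{det}
\frac{d}{dt}\det V=V_{zz}\,(D-\lambda\det V).
\end{equation}
We put $\nu_t=\sqrt{\det V}$, $G=V/\nu_t$ and $\mu=x/\sqrt{\nu_t}$, so that $\det G=1$. We also set
\[
g=Ge,\qquad T=\tr G\ge2,\qquad M=G+\mu\mu^\top,\qquad E=\tfrac12\tr M .
\]
The conditional energy in the unmodulated trap is $\nu_tE$. The central quantity is the squared distance of the estimate from the origin, measured in units of its own uncertainty:
\begin{equation}
R=x^\top V^{-1}x=\mu^\top G^{-1}\mu .
\end{equation}
From $\det G=1$ one has
\begin{equation}\label{id}
gg^\top+ff^\top=G_{zz}G,\qquad \Theta:=G_{zz}T=1+|g|^2 .
\end{equation}

Define $a=\lambda\nu_t/\kappa$ and $b=D/(\kappa\nu_t)$. Equation~\eqref{det} becomes $\dot\nu_t/\nu_t=\kappa(b-a)G_{zz}/2$, and with~\eqref{id} we obtain
\begin{align}
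d\mu&=A\mu\,dt+\kappa\,\frac{a-b}{4}\,G_{zz}\,\mu\,dt+\sqrt{\kappa a}\,g\,dW,\\
\dot G&=AG+GA^\top+\kappa\,\frac{a+b}{2}\,(ff^\top-gg^\top).\label{G}
\end{align}
The It\^o drift of a function $F(\mu,G)$ is $\cL F=\cA F+\kappa\cM F$, where $\cA$ collects the terms containing $A$, and
\begin{gather*}
\cM=\frac{a+b}{2}X+\frac{a-b}{4}Z+\frac a2Y^2,\\
X=(ff^\top-gg^\top)\cdot\partial_G,\qquad Z=G_{zz}\,\mu\cdot\partial_\mu,\qquad Y=g\cdot\partial_\mu .
\end{gather*}

The Hamiltonian leaves $R$ unchanged: $\cA R=0$. For the measurement terms, equation~\eqref{id} gives $(f^\top G^{-1}\mu)^2=RG_{zz}-\mu_z^2$, and therefore
\begin{equation}\label{XR}
XR=2\mu_z^2-RG_{zz},\quad ZR=2RG_{zz},\quad YR=2\mu_z,\quad Y^2R=2G_{zz}.
\end{equation}
For a function $h(R)$ with derivative $h'=w$ it follows that
\begin{equation}\label{Lh}
\kappa^{-1}\cL h=w\,\big[(a-bR)G_{zz}+(a+b)\mu_z^2\big]+2aw'\mu_z^2 .
\end{equation}
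When $a=b=1$, the right-hand side is the $zz$ entry of
\begin{equation}\label{N}
N=(1-R)\,w\,G+2(w+w')\,\mu\mu^\top .
\end{equation}

\section{Optimal feedback}\label{sec:opt}

The cost to be minimized is the long-time mean phonon number $\bar n$, defined by
\begin{equation}\label{cost}
\bar n+\frac12=\limsup_{\tau\to\infty}\frac1\tau\int_0^\tau\mathbb E\,[\nu_tE]\,dt .
\end{equation}
Because $\det M=1+R$, squeezing cannot bring $E$ below $\sqrt{1+R}$. For coherent states this is the single-cycle bound of~\cite{MQ}. The feedback can lower $R$ only indirectly, by shaping the state on which the measurement acts, and such shaping costs energy.

To describe this trade-off, we associate with a function $w(R)$ the quantities
\begin{equation}\label{yq}
y=1+(1-R)w,\qquad \chi=1+2w+2w',\qquad q=y+\chi R=(1+R)(1+w)+2Rw',
\end{equation}
and the matrix
\begin{equation}
P=M+N=y\,G+\chi\,\mu\mu^\top .
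\end{equation}
The matrix $G^{-1/2}PG^{-1/2}$ has eigenvalue $q$ along $G^{-1/2}\mu$ and eigenvalue $y$ orthogonal to it. Hence $\det P=yq$.

The idea of the solution is as follows. Averaged over an oscillation, $E+\kappa^{-1}\cL h$ is close to $\frac12\tr P$. This is at least $\sqrt{yq}$, with equality when $P$ is proportional to the identity, and the term $\cL h$ has zero long-time mean. One should therefore choose $w$ so that $yq$ is constant, and use the modulation to make $P$ isotropic.

We call a smooth function $w$ on $[0,\infty)$ a \emph{profile} if $y>0$, if $w^{(j)}=O((1+R)^{-1-j})$ for $0\le j\le3$, and if $c_-^2\le yq\le c_+^2$ for some constants $c_\pm>0$. Its feedback signal is
\begin{equation}\label{law}
u_w=\frac{2P_{zp}}{\tr P}
=\frac{2\,\big[\,y\,V_{zp}+\chi\,\langle\hat z\rangle\langle\hat p\rangle\,\big]}{y\,(V_{zz}+V_{pp})+\chi\,\big(\langle\hat z\rangle^2+\langle\hat p\rangle^2\big)} .
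\end{equation}
Since $P$ is positive definite, $u_w$ is smooth and $|u_w|\le1$, so the closed loop has a unique global solution. Setting $y=0$ in~\eqref{law} would give the double phase signal of~\cite{F},
\begin{equation}\label{dp}
u_{\rm dp}=2\mu_z\mu_p/|\mu|^2 .
\end{equation}

\begin{theorem}[Cooling limit]\label{th1}
There is exactly one $c_*>0$ for which the equation
\begin{equation}\label{ode}
\big[1+(1-R)w\big]\big[(1+R)(1+w)+2Rw'\big]=c_*^2
\end{equation}
is solved by a profile $w_*$. There are absolute constants $C,\delta_0>0$ such that the following holds for all $\eta$, $\Gamma$ and Gaussian initial states.
\begin{enumerate}
\item[(a)] If $\beta+\kappa\le\delta_0$, every admissible signal has
\[
\bar n+\frac12\ge\frac{c_*}{2\sqrt{\et}}\,\big[1-C(\beta+\kappa)\big].
\]
\item[(b)] If $\beta+\sqrt{\kappa/\beta}\le\delta_0$, the signal $u_{w_*}$ has
\[
\bar n+\frac12\le\frac{c_*}{2\sqrt{\et}}\,\Big[1+C\big(\beta+\sqrt{\kappa/\beta}\,\big)\Big].
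\]
\item[(c)] One has $1.581<c_*<1.598$. Statement (b), with $1.598$ in place of $c_*$, also holds for the signal of the explicit profile
\begin{equation}\label{w0}
w_0=\frac s2+\frac{s^2}{8}+\frac{3s^3}{16}-\frac{9s^4}{40},\qquad s=\frac2{R+2}.
\end{equation}
\end{enumerate}
\end{theorem}

The second result needs no small parameter. We now allow any feedback Hamiltonian that is a homogeneous quadratic form in $\hat z$ and $\hat p$. Equivalently, $A(t)$ in~\eqref{mean}--\eqref{cov} is any traceless, progressively measurable and bounded matrix, with an arbitrarily large bound. The cost is still~\eqref{cost}.

\begin{theorem}[Arbitrary quadratic feedback]\label{th2}
Let $k(t)\in[k_-,k_+]$ be progressively measurable, with $k_->0$, and suppose that $\Gamma=0$ or $k_-=k_+$. If $\det V(0)\ge\nu^2$, then
\begin{equation}\label{univ}
\bar n+\frac12\ge\frac{\sqrt{1+k_-/k_+}}{2\sqrt{\et}} .
\end{equation}
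For constant $k$ the numerator is $\sqrt2$, and it cannot be replaced by a larger number.
\end{theorem}

The condition on $V(0)$ says that the initial state is no purer than the stationary conditional state. For intensity modulation in the photon-recoil regime, the numerator in~\eqref{univ} is $\sqrt{2/(1+\beta)}$.

\begin{theorem}[Double phase feedback]\label{th3}
There are absolute constants $C,\delta_0>0$ such that, for $\kappa\le\beta\le\delta_0$, every admissible signal that equals $u_{\rm dp}$ whenever $\mu\neq0$ has
\[
\bar n+\frac12\ge\frac1{C\sqrt{\et}}\left(\frac\beta\kappa\right)^{1/7}.
\]
\end{theorem}

\section{Analysis of feedback schemes}\label{sec:analysis}

The proofs use two standard tools: the verification argument of ergodic control~\cite{ABG}, and perturbed test functions that remove fast oscillations~\cite{Kushner}. Sections~\ref{sec:pre}--\ref{sec:const} prove theorem~\ref{th1}. Theorems~\ref{th2} and~\ref{th3} are proved in sections~\ref{sec:gen} and~\ref{sec:dp}.

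We write $\delta=\beta+\kappa$, and we take $\delta$ small except in section~\ref{sec:gen}. The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on the chosen profile.

\subsection{Preliminary estimates}\label{sec:pre}

Any matrix $B=B_1(R)\,G+B_2(R)\,\mu\mu^\top$ satisfies $\cA B=AB+BA^\top$, that is,
\begin{equation}\label{rot}
\begin{gathered}
\cA\tr B=-2\beta uB_{zp},\qquad \cA B_{zp}=B_{pp}-(1+\beta u)B_{zz},\\
\cA(B_{pp}-B_{zz})=-(4+2\beta u)B_{zp}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem1}
After a deterministic time that does not depend on the signal,
\begin{equation}\label{apriori}
\kappa T\le C\delta,\qquad |a-1|+|b-1|+|\nu_t/\nu-1|\le C\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $U=V/\nu$ and $\Phi=\tr U-2\delta U_{zp}$, so that $|\Phi-\tr U|\le\delta\tr U$. For $\delta\le\frac12$ the ratios $D/D_0$ and $\lambda/\lambda_0$ lie in $[\frac12,\frac32]$, and~\eqref{cov} gives
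\begin{align*}
\dot\Phi&=-2\beta uU_{zp}-2\delta\big[U_{pp}-(1+\beta u)U_{zz}\big]+\kappa\frac D{D_0}-\kappa\frac\lambda{\lambda_0}\big(U_{zz}^2+U_{zp}^2-2\delta U_{zz}U_{zp}\big)\\
&\le-\delta\tr U+6\delta U_{zz}-\frac\kappa4U_{zz}^2+2\kappa\;\le\;-\delta\tr U+\frac{38\,\delta^2}{\kappa}.
\end{align*}
So $\tr U$ is bounded, and eventually it is at most $C\delta/\kappa$.

Next, $D/\lambda$ lies in the interval $[\nu^2/(1+\beta),\nu^2/(1-\beta)]$. By~\eqref{det}, $\det V$ is bounded away from zero, and then so is $V_{zz}\ge\det V/\tr V$. Equation~\eqref{det} now shows that the distance of $\det V$ from this interval decays exponentially, uniformly in the signal. This gives~\eqref{apriori}.
\end{proof}

From now on we discard this transient, which does not affect~\eqref{cost}.

Fix a profile and write $S=\tr P$, so that $S\ge2\sqrt{\det P}\ge2c_-$. Since $q>0$ and $q/(1+R)\to1$, both $q$ and $1/y$ are comparable to $1+R$. The eigenvalues found in section~\ref{sec:opt} then give
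\begin{equation}\label{comp}
T\le C(1+R)S,\qquad |\mu|^2\le CS .
\end{equation}
We also have $\mu_z^2\le RG_{zz}$ and $|\mu|^2\le RT$. From~\eqref{id} and~\eqref{XR} we obtain
\begin{gather*}
|XR|,\;|ZR|\le2RG_{zz},\qquad (YR)^2\le4RG_{zz},\qquad \|XG\|\le\Theta,\\
\|Z(\mu\mu^\top)\|\le2R\Theta,\qquad \|Y(\mu\mu^\top)\|^2\le4\Theta|\mu|^2,\qquad \|Y^2(\mu\mu^\top)\|\le2\Theta .
\end{gather*}
For $j\le2$, the $j$th derivatives of the two coefficients in~\eqref{N} are $O((1+R)^{-j})$ and $O((1+R)^{-1-j})$. The product rule therefore yields
\begin{equation}\label{Nb}
\|N\|\le CT,\qquad \|\cM N\|\le C\Theta,\qquad \|YN\|^2\le\frac{C\,\Theta T}{1+R}.
\end{equation}
Adding $M$ and using~\eqref{apriori} and~\eqref{comp}, we find
\begin{equation}\label{Pb}
\|\cM P\|\le C(\Theta+\delta TS),\qquad \|YP\|^2\le C\,\Theta S .
\end{equation}

Finally we define time averages. Suppose that $\bar n<\infty$. Then there are times $\tau_n\to\infty$ along which $\mathbb E|\mu|^2$ is bounded. We write
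\[
\av F=\lim_n\frac1{\tau_n}\int_0^{\tau_n}\mathbb EF\,dt ,
\]
passing to a subsequence so that the finitely many limits we use exist. At finite times all moments of $\mu$ are finite, because its drift grows at most linearly and its noise coefficient is bounded. Our test functions $F$ grow at most quadratically in $\mu$ and have polynomially bounded derivatives. It\^o's formula thus gives
\begin{equation}\label{zero}
\av{\cL F}=0 .
\end{equation}
By lemma~\ref{lem1}, $\bar n+\frac12\ge(1-C\delta)\,\nu\av E$. If $\sup_t\mathbb E|\mu|^2<\infty$, we choose the $\tau_n$ to realize the upper limit in~\eqref{cost}, and then also $\bar n+\frac12\le(1+C\delta)\,\nu\av E$.

\begin{lemma}\label{lem2}
Every admissible signal of finite cost has $\av{(1+R)T}\le C\av E$.
\end{lemma}

\begin{proof}
Equation~\eqref{Lh} with $w=1$ gives $\kappa^{-1}\cL R\le-(1-C\delta)RG_{zz}+CE$. Moreover $\kappa|\cM(RG_{zp})|\le C\kappa(1+R)T^2\le C\delta(1+R)T$. With~\eqref{rot} this gives
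\[
\cL\Big(\frac R\kappa-\frac{RG_{zp}}2\Big)\le-\Big(\frac12-C\delta\Big)RT+CE .
\]
Now apply~\eqref{zero} and $T\le2E$.
\end{proof}

\subsection{Lower bound for all signals}\label{sec:low}

We may assume $\bar n<\infty$. By~\eqref{Lh} and~\eqref{apriori}, $\kappa^{-1}\cL h=N_{zz}+O(\delta T)$. By~\eqref{rot}, \eqref{Nb} and $\kappa\Theta\le C\delta T$, we have $\cL N_{zp}=N_{pp}-N_{zz}+O(\delta T)$. Therefore
\[
\cL\Big(\frac h\kappa+\frac{N_{zp}}2\Big)=\frac12\tr N+O(\delta T)=\frac S2-E+O(\delta E).
\]
Averaging gives, for every admissible signal,
\begin{equation}\label{key}
\av E=\big(1+O(\delta)\big)\,\tfrac12\av S .
\end{equation}
Since $S\ge2c_-$, we conclude that
\begin{equation}\label{lower}
\bar n+\tfrac12\ge\nu c_-(1-C\delta).
\end{equation}

\subsection{Attaining the bound}\label{sec:up}

Let $u=u_w$ and $\epsilon=\kappa/\beta\le1$, so that $\delta\le2\beta$.

\emph{Step 1: the feedback makes $P$ isotropic.} Put $\Delta=P_{pp}-P_{zz}$ and $K=P_{zp}\Delta/S$. As a function of the positive matrix $P$, $K$ obeys $|K|\le S$, has bounded first derivatives, and has second derivatives of order $1/S$. By~\eqref{rot} and~\eqref{law},
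\[
\cA S=-\frac{4\beta P_{zp}^2}{S},\qquad \cA K=\frac{\Delta^2-4P_{zp}^2}{S}+O(\beta S).
\]
Also $(\Delta^2+4P_{zp}^2)/S=S-4\det P/S\ge S-2c_+$. Bounding the measurement terms by~\eqref{Pb} and~\eqref{apriori}, we get
\begin{equation}\label{lyap}
\cL\Big(S-\frac\beta2K\Big)\le-\frac\beta2(S-2c_+)+C\beta^2S+C\kappa\Theta .
\end{equation}
For fixed parameters $\Theta$ is bounded, by lemma~\ref{lem1}. Gr\"onwall's inequality then gives $\sup_t\mathbb ES<\infty$, and hence $\sup_t\mathbb E|\mu|^2<\infty$. Averaging~\eqref{lyap} yields
\begin{equation}\label{S}
(1-C\beta)\av S\le2c_++C\epsilon\av\Theta .
\end{equation}
It remains to show that the last term is small.

\emph{Step 2: the signal is small on average.} The second-order It\^o term of a logarithm is nonpositive, and $\cA S=-\beta u^2S$. So~\eqref{Pb} and~\eqref{comp} give
\[
\cL\log S\le-\beta u^2+C\kappa\Big(\frac\Theta S+\delta T\Big)\le-\beta u^2+C\kappa(1+R)T .
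\]
By lemma~\ref{lem2},
\begin{equation}\label{u2}
\av{u^2}\le C\epsilon\av E .
\end{equation}

\emph{Step 3: bound on $\av\Theta$.} Equations~\eqref{G} and~\eqref{id} give
\begin{equation}\label{LT}
\cL T=-2\beta uG_{zp}+\kappa\,\frac{a+b}2\,(2-\Theta).
\end{equation}
Whenever $uG_{zp}<0$ we have $P_{zp}G_{zp}<0$, and then
\begin{align*}
y+q=\tr(G^{-1}P)&=G_{pp}P_{zz}+G_{zz}P_{pp}-2G_{zp}P_{zp}\\
&\ge2\sqrt{G_{zz}G_{pp}P_{zz}P_{pp}}\;\ge\;2c_-|G_{zp}| .
\end{align*}
Since $y+q\le C(1+R)$ and $|G_{zp}|\le T$, it follows that $-uG_{zp}\le C|u|\sqrt{(1+R)T}$ at all times. We average~\eqref{LT} and use the Cauchy--Schwarz inequality, \eqref{u2}, lemma~\ref{lem2} and $E\ge1$:
\[
\epsilon\av\Theta\le C\epsilon+C\av{u^2}^{1/2}\av{(1+R)T}^{1/2}\le C\sqrt\epsilon\,\av E .
\]
Inserting this into~\eqref{S} and using~\eqref{key} gives $(1-C\beta-C\sqrt\epsilon)\av E\le c_+$. For small $\beta+\sqrt\epsilon$ we conclude that
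\begin{equation}\label{upper}
\bar n+\tfrac12\le\nu c_+\Big[1+C\big(\beta+\sqrt{\kappa/\beta}\,\big)\Big].
\end{equation}

\subsection{The constant $c_*$}\label{sec:const}

\emph{Existence.} We use a shooting argument for the equation $yq=c^2$, written as
\begin{equation}\label{ode2}
2Rw'=\frac{c^2}{y}-(1+R)(1+w),\qquad \frac{17}8\le c^2\le11 .
\end{equation}
With $w=c-1+\psi$ it reads $(R\psi)'=Q(R,\psi)$, where $Q$ is analytic and $Q=O(|R|+|\psi|^2)$. The map $\psi\mapsto\int_0^1Q(tR,\psi(tR))\,dt$ is a contraction on small analytic functions in a small disc, uniformly in $c$. This gives a solution that is analytic at $R=0$ and continuous in $c$. We continue it while it stays in the strip $0<w<1/R$, where $y\ge\min(1,1/R)$.

If $w$ meets a curve $\varphi$ at a point with $R>0$ and $y>0$, then $w'-\varphi'$ has the sign of $c^2-(yq)_\varphi$, where $(yq)_\varphi$ is computed from $\varphi$. We apply this rule to the edges of the strip.
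\begin{itemize}
\item For $\varphi=1/R$ one has $(yq)_\varphi=2-(1-1/R)^2<c^2$, so an exit through the top is transversal.
\item For $\varphi=0$ one has $(yq)_\varphi=1+R$, so a first zero of $w$ has $R\ge c^2-1$. It is transversal too: $w=w'=0$ would give $2Rw''=-1$, which is impossible at a first zero.
\end{itemize}
The values of $c$ that exit through the top and through the bottom therefore form two disjoint, relatively open sets.

We also use the following observation. A solution that never leaves the strip cannot satisfy $w\le1/(R+\ell)$ for all large $R$ if $\ell+1>c^2$. Indeed, this would give $y\ge(\ell+1)/(R+\ell)$, and by~\eqref{ode2} $w'$ would eventually stay below a negative constant.

For $c^2=11$ the solution cannot vanish before $R=10$, and it has $w'\ge5/4$ on $[1,2]$ while in the strip. So it exits through the top. For $c^2=17/8$ we compare with $\varphi=1/(R+2)$, which has
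\[
(yq)_\varphi=3-\frac{3(3R+2)}{(R+2)^3}\ge\frac94>c^2 .
\]
The solution starts below $\varphi$ and stays below it. By the observation, it exits through the bottom. Since an interval is connected, some intermediate value $c_*$ gives a solution $w_*$ that never leaves the strip.

\emph{The solution is a profile.} For $\varphi=1/(R+11)$ one has $(yq)_\varphi\to12>c_*^2$. If $w_*$ were below $\varphi$ at a large $R$ it would remain so, against the observation. Hence $v=Ry$ lies in $[1,12]$ for large $R$. With $\vartheta=R\,d/dR$, substituting $w_*=(1-v/R)/(R-1)$ into~\eqref{ode2} gives
\[
R^{-3}\vartheta v=\Psi(1/R,v),\qquad \Psi(0,v)=\tfrac12\big(1-c_*^2/v\big),
\]
where $\Psi$ is smooth near $\{0\}\times[1,12]$. Repeated differentiation shows that each $v_j=\vartheta^jv$ grows at most polynomially. Suppose that $v_0,\dots,v_{j-1}$ are bounded. Applying $\vartheta^j$ to the equation gives
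\[
\vartheta v_j=R^3\big[\big(\partial_v\Psi+O(R^{-3})\big)v_j+O(1)\big],
\]
and $\partial_v\Psi$ is bounded below by a positive constant for large $R$. An unbounded $v_j$ would then grow exponentially in $R^3$, which is excluded. So all the $v_j$ are bounded, and $w_*^{(j)}=O(R^{-1-j})$.

Thus $w_*$ is a profile with $c_\pm=c_*$, and~\eqref{lower} and~\eqref{upper} prove parts (a) and (b). Comparing these two bounds for different profiles, as $\beta\to0$ and $\kappa/\beta\to0$, shows that every profile has $c_-\le c_*\le c_+$. In particular $c_*$ is unique.

\emph{Enclosure.} For the function $w_0$ of~\eqref{w0}, direct substitution gives, with exact decimals,
\begin{align*}
y&=\tfrac54\,s\,\big(1+0.81s^2-0.54s^3\big),\\
q&=\tfrac2s\,\big(1-0.625s^2+0.375s^3-0.63125s^4+1.575s^5-0.9s^6\big).
\end{align*}
Hence $y>0$ for $0<s\le1$, and $yq=\frac52(1+\Pi(s))$ with
\begin{align*}
\Pi={}&0.185s^2-0.165s^3-1.1375s^4+2.21625s^5\\
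&-1.6138125s^6+1.616625s^7-1.5795s^8+0.486s^9 .
\end{align*}
On an interval, a polynomial lies between its smallest and largest Bernstein coefficients. The degree-nine Bernstein coefficients of $10^3\,\Pi$, rounded to one decimal (the zeros are exact), are
\[
\begin{array}{c|cccccccccc}
s\in[0,\frac12]&0&0&1.3&3.6&6.2&8.1&8.9&8.4&7.2&6.0\\[2pt]
s\in[\frac12,1]&6.0&4.7&3.5&2.9&3.9&7.3&13.0&19.1&20.4&8.1
\end{array}
\]
So $0\le\Pi\le0.021$, and $w_0$ is a profile with $c_-=\sqrt{2.5}>1.581$ and $c_+=\sqrt{2.5525}<1.598$. This proves part (c) and completes the proof of theorem~\ref{th1}. \qed

\subsection{Arbitrary quadratic feedback}\label{sec:gen}

Section~\ref{sec:norm} used only $\tr A=0$, so it applies here, with $\kappa$ now the value of $\sqrt{\lambda D}$ at $k=k_+$. Under the hypotheses of theorem~\ref{th2}, $D/\lambda=\nu^2$ is constant. With $\theta=k/k_+$ we have $a=\theta\nu_t/\nu$ and $b=\theta\nu/\nu_t$. By~\eqref{det}, $\nu_t$ is nonincreasing and $\nu_t\ge\nu$. Hence $a\ge\theta\ge b$ and
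\begin{equation}\label{fin}
\int_0^\infty\kappa(a-b)G_{zz}\,dt\le\log\frac{\det V(0)}{\nu^2}.
\end{equation}

Take $w=2/(2+R+R^2)$, whose primitive $h$ is bounded. Equation~\eqref{Lh} gives $\kappa^{-1}\cL h=\theta N_{zz}+O((a-b)G_{zz})$. By It\^o's formula and~\eqref{fin}, the time average of $\mathbb E[\theta N_{zz}]$ tends to zero. For this $w$,
\[
(1+R)y-2=\frac{R(R-1)^2}{2+R+R^2}\ge0,\qquad
q-2=\frac{R\,(2-5R+5R^2+R^3+R^4)}{(2+R+R^2)^2}\ge0 .
\]
The matrix $G^{-1/2}MG^{-1/2}$ has eigenvalues $1+R$ and $1$, on the same eigenvectors as $q$ and $y$. So $P\ge2M/(1+R)$ as matrices, and
\[
M+\theta N=(1-\theta)M+\theta P\ge\frac{1+\theta}{1+R}\,M .
\]
Since $M_{zz}M_{pp}\ge\det M=1+R$, we obtain
\[
E+\frac\theta2N_{zz}=\frac{M_{pp}+(M+\theta N)_{zz}}2\ge\sqrt{\frac{(1+\theta)M_{pp}M_{zz}}{1+R}}\ge\sqrt{1+\frac{k_-}{k_+}} .
\]
Averaging and using $\nu_t\ge\nu$ proves~\eqref{univ}.

For sharpness, let $k$ be constant and start from $V=\nu G_0$, with $G_0=\mathrm{diag}(\sqrt2,1/\sqrt2)$. Then $a=b=1$. Put $\xi=G_0^{-1/2}\mu$ and, for a large gain $\Lambda$, choose
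\[
A=\sqrt2\,\kappa\;G_0^{1/2}\begin{pmatrix}1/2&-\Omega\\ \Omega&-1/2\end{pmatrix}G_0^{-1/2},\qquad
\Omega=\frac{\Lambda\xi_1}{\sqrt{1+|\xi|^2}} .
\]
By~\eqref{G}, $G=G_0$ at all times. So $R=|\xi|^2$ and $E=(3+2\xi_1^2+\xi_2^2)/(2\sqrt2)$. In the time variable $t'=\sqrt2\kappa t$,
\[
d\xi_1=\big(\tfrac12\xi_1-\Omega\xi_2\big)dt'+dW',\qquad d\xi_2=\big(-\tfrac12\xi_2+\Omega\xi_1\big)dt' .
\]
The function $R-3\Lambda^{-1}\xi_2\sqrt{1+R}$ is bounded below, and its drift is $1-(2\xi_1^2+\xi_2^2)+O((1+R)/\Lambda)$. The long-time mean of $2\xi_1^2+\xi_2^2$ is therefore at most $1+O(1/\Lambda)$. Hence $\bar n+\frac12\le\nu\,(\sqrt2+O(1/\Lambda))$. \qed

\subsection{Double phase feedback}\label{sec:dp}

We show that this signal keeps $\mu$ very close to the origin, while no signal can keep $R$ small at moderate energy. Again $\epsilon=\kappa/\beta\le1$.

\emph{Step 1: the mean is small.} Put
\[
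\tilde S=|\mu|^2+\epsilon T^2,\qquad \tilde K=\frac{\mu_z\mu_p(\mu_p^2-\mu_z^2)}{\tilde S},\qquad F=\tilde S-\frac\beta2\tilde K .
\]
These functions are smooth and homogeneous of degree two in $(\mu,\sqrt\epsilon\,T)$, and $|\tilde K|\le\tilde S$. By~\eqref{rot} and~\eqref{dp},
\[
\cA\tilde S\le-\frac{4\beta\mu_z^2\mu_p^2}{\tilde S}+2\kappa T^2,\qquad
\cA\tilde K=\frac{(\mu_p^2-\mu_z^2)^2-4\mu_z^2\mu_p^2}{\tilde S}+O(\beta\tilde S).
\]
Using $|g|\le T$ and $\kappa T\le C\beta$, the measurement terms obey $\kappa|\cM F|\le C\kappa T^2+C\beta^2\tilde S$. Since $|\mu|^4/\tilde S\ge\tilde S-2\epsilon T^2$, we find for small $\beta$
\[
\cL F\le-\frac\beta2\,\frac{|\mu|^4}{\tilde S}+C\beta^2\tilde S+C\kappa T^2\le-\frac\beta4F+C\kappa T^2 .
\]
In particular $\sup_t\mathbb E|\mu|^2<\infty$. By concavity and $F\ge\epsilon T^2/2$, we get $\cL\sqrt F\le-\beta\sqrt F/8+C\beta\sqrt\epsilon\,T$. Averaging gives $\av{|\mu|}\le C\sqrt\epsilon\,\av E$. As $R\le T|\mu|^2$, H\"older's inequality yields
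\begin{equation}\label{Rsmall}
\av{R^{1/3}}\le\av T^{1/3}\av{|\mu|}^{2/3}\le C\epsilon^{1/3}\av E .
\end{equation}

\emph{Step 2: $R$ cannot stay small.} For $r>0$ take $w=(R+r)^{-1/2}$ in~\eqref{Lh}. Since $\mu_z^2\le RG_{zz}$,
\[
\kappa^{-1}\cL h\ge\frac{a\,r\,G_{zz}}{(R+r)^{3/2}}-b\sqrt R\,G_{zz}.
\]
Let $I$ be the indicator of $R\le r$. Averaging and using lemma~\ref{lem2} gives $\av{G_{zz}I}\le C\sqrt r\,\av E$. Because $G_{zz}T\ge1$,
\[
\av I^2\le\av{G_{zz}I}\av T\le C\sqrt r\,\av E^2 .
\]
Choose $r$ so that the right-hand side equals $1/4$. Then $\av I\le1/2$, and
\[
\av{R^{1/3}}\ge r^{1/3}/2\ge\av E^{-4/3}/C .
\]
Together with~\eqref{Rsmall} this gives $\av E^7\ge1/(C\epsilon)$, which proves theorem~\ref{th3}. \qed

\subsection{Discussion}

The limits for the three kinds of actuation are compared below. The first row is the known result and the other two are proved here.
\begin{center}
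\begin{tabular}{lccc}
\hline
Feedback & $(2\bar n+1)\sqrt{\et}$ & $\bar n$ at $\et=1$ & $\bar n<1$ above $\et=$\\
\hline
Linear ($\kappa\ll1$) & $1$ & $0$ & $1/9$\\
Any quadratic (constant $k$) & $\sqrt2$ & $0.207$ & $2/9$\\
Stiffness ($\kappa\ll\beta\ll1$) & $c_*$ & $0.290$--$0.299$ & $0.277$--$0.284$\\
\hline
\end{tabular}
\end{center}
The last threshold is lower than the $40\%$ found numerically in~\cite{Zhong}. The occupation at unit efficiency is lower than the $0.83$ of~\cite{MQ}, although that work uses a different measurement.

The signal~\eqref{law} uses only the five quantities that the tracking scheme of~\cite{F} already computes, and the functions $y$ and $\chi$ contain no experimental parameter. For a hot particle $R$ is large, so $y\to0$ and the signal reduces to double phase feedback. Near the cooling limit the variances matter. Double phase feedback ignores them and goes on shrinking the estimate. Since squeezing leaves $R$ unchanged, it does so by inflating the variance of the other quadrature. The equivalence seen in the simulations of~\cite{F} therefore does not extend to $\beta/\kappa\to\infty$. Theorem~\ref{th3} gives no separation when the depth is tuned to be of order $\kappa$, but theorem~\ref{th1}(a) still applies in that case.

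For the efficiency $\eta=0.003$ of~\cite{F}, in the photon-recoil regime, the limit for linear feedback is $\bar n\approx8.6$. At $\beta=0.01$, theorem~\ref{th2} excludes $\bar n<12.3$ for every parametric signal. The asymptotic optimum of theorem~\ref{th1} is $\bar n\approx14$. We have not evaluated the constants $C$ and $\delta_0$, so this last number is a limiting value and not a guarantee at given $\beta$ and $\kappa$.

All the results concern the time-averaged unconditional energy, for a harmonic trap with negligible friction. The lower bounds also cover delayed or sampled controllers, since these are admissible. The upper bounds assume feedback without delay.

\section{Conclusions}

We have solved the optimal control problem for parametric cooling under continuous position measurement, in the regime $\kappa\ll\beta\ll1$. The lowest energy exceeds that of linear feedback by the universal factor $c_*\approx1.59$, and it is reached by adding the tracked variances to the double phase signal. At constant measurement strength a factor $\sqrt2$ remains even with unrestricted quadratic Hamiltonians. The exact optimum for deep stiffness modulation or for strong measurement, and the cost of feedback delay, remain open.

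\begin{thebibliography}{99}
\bibitem{DJ} A. C. Doherty and K. Jacobs, Phys. Rev. A \textbf{60}, 2700 (1999).
\bibitem{Magrini} L. Magrini et al., Nature \textbf{595}, 373 (2021).
\bibitem{Kumasaki} K. Kumasaki, T. Yada, K. Funo and T. Sagawa, \emph{Thermodynamic approach to quantum cooling limit of continuous Gaussian feedback}, arXiv:2503.04270.
\bibitem{Teb} F. Tebbenjohanns, M. L. Mattana, M. Rossi, M. Frimmer and L. Novotny, Nature \textbf{595}, 378 (2021).
\bibitem{Gieseler} J. Gieseler, B. Deutsch, R. Quidant and L. Novotny, Phys. Rev. Lett. \textbf{109}, 103603 (2012).
\bibitem{Jain} V. Jain et al., Phys. Rev. Lett. \textbf{116}, 243601 (2016).
\bibitem{Gao} J. Gao et al., \emph{Feedback cooling a levitated nanoparticle's libration to below 100 phonons}, arXiv:2402.19245.
\bibitem{F} L. Ferialdi, A. Setter, M. Toro\v{s}, C. Timberlake and H. Ulbricht, \emph{Optimal control for feedback cooling in cavityless levitated optomechanics}, arXiv:1904.05274.
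\bibitem{Zhong} C. Zhong, T. Li and F. Robicheaux, \emph{Quantum calculation of feedback cooling a laser levitated nanoparticle in the shot-noise-dominant regime}, arXiv:1708.01203.
\bibitem{Penny} T. W. Penny, A. Pontin and P. F. Barker, Phys. Rev. A \textbf{104}, 023502 (2021).
\bibitem{Ghosh} A. Ghosh et al., \emph{Theory of phase-adaptive parametric cooling}, arXiv:2205.12791.
\bibitem{MQ} S. K. Manikandan and S. Qvarfort, \emph{Optimal quantum parametric feedback cooling}, arXiv:2204.00476.
\bibitem{Odajima} H. Odajima, R. Honma, A. Dechant and T. Van Vu, \emph{Fundamental limit on cooling underdamped particles}, arXiv:2612.38915.
\bibitem{ABG} A. Arapostathis, V. S. Borkar and M. K. Ghosh, \emph{Ergodic Control of Diffusion Processes} (Cambridge University Press, 2012).
\bibitem{Kushner} H. J. Kushner, \emph{Approximation and Weak Convergence Methods for Random Processes} (MIT Press, 1984).
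\end{thebibliography}

\end{document}
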